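\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,a4}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newtheorem{Con}{Conjecture}

\newcommand{\Pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hspace*{3em}\hfill{$\square$}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\lra}{\leftrightarrow}
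\newcommand{\stm}{\setminus}

\begin{document}

\title{The onset of monotonicity\\ for Bernoulli percolation on layered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Bernoulli percolation on $G \times \Z$ with finite $G$, K\"onig and Richthammer showed that the probability of every infection pattern in layer $n$, and hence $\P_p((o,0) \lra (v,n))$, decreases in $n$ from some $N(G)$ on, uniformly in $p$. We determine the worst-case order of $N(G)$: among graphs with $m$ edges its maximum is $e^{\Theta(m)}$. For the cycle on $k$ vertices we replace the known exponential bound by $O(k^{10})$. Finally, if $G$ is a finite or infinite graph of maximal degree $\De$ and $p \le c/\De$, the connection probabilities decrease from $n = 0$ on. In this range of $p$ we also obtain the bunkbed inequality and the coordinatewise monotonicity of the two-point function of $\Z^d$.
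\end{abstract}

\section{Introduction}

In Bernoulli percolation with parameter $p$, the bonds of a graph are independently open with probability $p$ and closed otherwise. We write $u \lra v$ if $u$ and $v$ are joined by an open path, and we refer to \cite{G} for background. Little is known about whether $\P_p(o \lra v)$ decreases as $v$ moves away from $o$. K\"onig and Richthammer \cite{KR1} proposed to study this question on the \emph{layered graph} $G^\times$, the Cartesian product of a graph $G = (V,E)$ with $\Z$.

\begin{Con} \label{Con:layer}
Layered graphs, \cite{KR1}. If $G$ is finite and connected, then for all $p \in (0,1)$, $o,v \in V$ and $n \ge 0$
\begin{equation} \label{equ:layer}
\P_p((o,0) \lra (v,n)) \ge \P_p((o,0) \lra (v,n+1)).
\end{equation}
\end{Con}
They showed that this would imply the following folklore statement.

\begin{Con} \label{Con:Zd}
The lattice $\Z^d$. If $u,v \in \Z^d$ satisfy $0 \le u_i \le v_i$ for all $i$, then $\P_p(0 \lra u) \ge \P_p(0 \lra v)$ for all $p \in (0,1)$.
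\end{Con}
Both are related to the \emph{bunkbed graph} $G_T$ with $T \subset V$. It consists of two copies $V \times \{0\}$ and $V \times \{1\}$ of $G$ together with the bonds $(u,0)(u,1)$, $u \in T$. Kasteleyn conjectured that on $G_T$
\begin{equation} \label{equ:bunkbed}
\P_p((o,0) \lra (v,0)) \ge \P_p((o,0) \lra (v,1)),
\end{equation}
and this would imply Conjecture \ref{Con:layer}. The inequality holds if $p$ exceeds a threshold depending on $G$ \cite{HKN}. In general it is false, as was shown by Gladkov, Pak and Zimin \cite{GPZ} building on work of Hollom \cite{H}. Their example does not decide the two conjectures above.

Conjecture \ref{Con:Zd} was proved in \cite{LPS} for points on a coordinate axis and sufficiently small $p$. The main theorem of \cite{KR1} states that \eqref{equ:layer} holds for all $p$ once $n \ge N(G)$, and that the same is true for the probability of each infection pattern in layer $n$. It gives no bound on $N(G)$. In \cite{KR2} the same authors proved $N(C_k) \le 500k^6 1.95^k$ for the cycle $C_k$. Their method extends to graphs whose attainable infected patterns all communicate, a condition that already fails for the path on three vertices.

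Here we bound $N(G)$ for every graph, and we show that the bound has the right order. For cycles we obtain a polynomial bound. The main tool is a comparison of consecutive heights which only needs a supply of layers that can be repeated without changing the pattern. In contrast to \cite{KR2}, it does not require the chain of patterns to mix. By a different method we prove all three inequalities above for $p$ up to a constant divided by the maximal degree. We do not settle Conjectures \ref{Con:layer} and \ref{Con:Zd} for all $p$.

Section \ref{Sec:results} contains the results. The comparison tool is proved in Section \ref{Sec:words}, and Section \ref{Sec:Markov} describes the communicating classes of the chain of patterns. Sections \ref{Sec:general} and \ref{Sec:cycles} treat general graphs and cycles, and Section \ref{Sec:small} treats connection probabilities for small $p$.

\section{Results} \label{Sec:results}

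We use the notation of \cite{KR1}. Let $G = (V,E)$ be a finite connected graph with at least two vertices, and let $o \in V$. The vertices at level $n$ of $G^\times$ form the set $V_n := V \times \{n\}$. The layer $E_n$ consists of the horizontal bonds within $V_n$ and the vertical bonds between $V_{n-1}$ and $V_n$. Unions of layers are written as $E_{m..n}$, $E_{..n}$ and $E_{n..}$.

\begin{Def}
A pattern is a partition of $V \cup \{*\}$. The vertices in the class of $*$ are called infected. $M$ is the set of patterns, and $M^*$ is the set of patterns with at least one infected vertex. For $n \ge 0$ the random pattern $\cX_n$ records which vertices of $V_n$ are joined to each other by open paths in $E_{..n}$. The infected vertices are those joined in this way to $(o,0)$.
\end{Def}
The sequence $(\cX_n)$ is a Markov chain that starts in $M^*$ and cannot return to $M^*$ after leaving it \cite[Section 4]{KR1}. We write $\pi$ for its transition matrix and $\cX_n^y$ for the chain started in $y$.

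\begin{Def}
The onset of monotonicity $N(G)$ is the least $N \ge 0$ such that for every choice of $o$
\begin{equation} \label{equ:mono}
\forall n \ge N \;\; \forall p \in (0,1) \;\; \forall x \in M^*: \quad \P_p(\cX_n = x) \ge \P_p(\cX_{n+1} = x).
\end{equation}
\end{Def}
By \cite[Proposition 2]{KR1}, inequality \eqref{equ:layer} holds for all $n \ge N(G)$. Hence the expected number of vertices of $V_n$ joined to $(o,0)$ also decreases from $N(G)$ on. Throughout, $c$ and $C$ are positive absolute constants, whose values may change from one occurrence to the next.

\begin{Thm} \label{Thm:general}
General graphs.
\begin{itemize}
\item[(a)] Every finite connected graph satisfies $N(G) \le \min\{C^{|E|}, |V|^{C|V|}\}$.
\item[(b)] For every sufficiently large $m$ there is a tree $G$ with $m$ edges and $N(G) \ge e^{cm}$.
\end{itemize}
In particular the maximum of $N(G)$ over connected graphs with $m$ edges is $e^{\Theta(m)}$.
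\end{Thm}

\begin{Thm} \label{Thm:cycle}
Cycles. For all $k \ge 3$ we have $\lfloor k/2 \rfloor - 1 \le N(C_k) \le Ck^{10}$.
\end{Thm}

Thus \eqref{equ:mono} cannot hold with $N = 0$. For connection probabilities and small $p$, however, there is no delay at all. Let $d$ denote the graph distance in $G$.

\begin{Thm} \label{Thm:small}
Let $G$ be a connected graph with degrees at most $\De$, let $0 < p \le c/\De$, and let $o,v \in V$.
\begin{itemize}
\item[(a)] If $G$ is finite and $T \subset V$, then on $G_T$
$$
\P_p((o,0) \lra (v,0)) - \P_p((o,0) \lra (v,1)) \ge \tfrac 1 2 (p/2)^{d(o,v)}.
$$
\item[(b)] For finite or infinite $G$ and all $n \ge 0$ we have on $G^\times$
$$
\P_p((o,0) \lra (v,n)) - \P_p((o,0) \lra (v,n+1)) \ge \tfrac 1 2 (p/2)^{d(o,v)+n}.
$$
\end{itemize}
\end{Thm}

\begin{Rem} Scope of the results.
\begin{itemize}
\item Applying Theorem \ref{Thm:small}(b) to $G = \Z^{d-1}$ in each coordinate direction proves Conjecture \ref{Con:Zd} for $p \le c/d$. This is a fixed fraction of the critical parameter. Part (b) also upgrades \cite[Theorem 2]{KR1} from the expected number of infected vertices to each single vertex, at the price of a smaller constant in the range of $p$.
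\item The lower bounds concern patterns. They are not counterexamples to Conjecture \ref{Con:layer}.
\item We do not claim that the exponent $10$ is optimal. We have not computed the constants, so the explicit bound of \cite{KR2} may be better for small $k$.
\end{itemize}
\end{Rem}

\section{Repeating layers} \label{Sec:words}

We will encode percolation configurations as words with one letter per layer. This section isolates what we need from such an encoding. Holding steps are a classical route to ratio limit theorems, see \cite{KO}, and the proposition below is a quantitative statement in that spirit.

\begin{Def}
A word system consists of a countable set $W$ of words $a_0a_1 \dots a_n$, weights $w(\om) \ge 0$ for $\om \in W$, and rates $r(a) \ge 0$ for the letters, with the following property. Let $\om'$ arise from $\om$ by doubling a letter $a_i$ with $i \ge 1$ and $r(a_i) > 0$. Then $\om \in W$ iff $\om' \in W$, and in this case $w(\om') = r(a_i)w(\om)$.

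We call $n$ the length of the word. A repeat is an index $i \ge 1$ with $a_i = a_{i+1}$ and $r(a_i) > 0$. The total weight of the words of length $n$ is denoted by $P_n$ and is assumed to be finite.
\end{Def}

\begin{Prop} \label{Prop:words}
Let $\de,\eta \in (0,1)$, $0 < \la \le 1-\de$ and $0 < H \le n$. Suppose that $P_i \le B\la^i$ for all $i \le 2n+1$. Let $Z$ be the total weight of the words of length $n+1$ in which fewer than $H$ of the letters $a_1,\dots,a_{n+1}$ have rate at least $\eta\la$. Then
$$
P_{n+1} \le (1 - \tfrac \de 2) P_n + 2B\la^{n+1} e^{-\de^2\eta H/320} + Z.
$$
\end{Prop}

\Pf If $\de\eta H < 40$, the middle term alone exceeds $P_{n+1}$. Otherwise let $j := \lfloor \de\eta H/40 \rfloor$ and $m := \lceil 4j/\de \rceil$. Then $j \ge \de\eta H/80$ and $4j \le m \le \eta H/8$. Let $P(n,i)$ be the weight of the words of length $n$ with exactly $i$ repeats.

We first consider words with at least $m$ repeats. Every word arises from a unique word without repeats by replicating letters of positive rate. Consider a word without repeats that has weight $w$ and whose letters of positive rate have rates $r_1,\dots,r_s$. The words with $i$ repeats arising from it have total weight
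$$
w \sum_{i_1 + \dots + i_s = i} r_1^{i_1} \cdots r_s^{i_s} = \frac{w}{i!} \, \E\big((r_1\xi_1 + \dots + r_s\xi_s)^i\big),
$$
where the $\xi_h$ are independent standard exponential variables. So for fixed $\ell$ the numbers $u_i := i!\,P(\ell+i,i)$ are the moments of a measure on $[0,\infty)$. By the Cauchy-Schwarz inequality $u_{i+1}/u_i$ is nondecreasing.

Let $\rho := 1-\de/2$, and call $i \ge m$ bad if $P(n+1,i) > \rho P(n,i-1)$. With $\ell = n+1-i$ this says $u_i > \rho i u_{i-1}$. It follows that $u_{i+j} \ge (\rho i)^j u_i$, and thus
$$
P(n+1+j,i+j) \ge \Big(\frac{\rho i}{i+j}\Big)^j P(n+1,i) \ge \Big(\frac{\rho}{1+\de/4}\Big)^j P(n+1,i).
$$
We sum over the bad $i$ and use $\la(1+\de/4)/\rho \le 1-\de/4$. This shows that the bad $i$ contribute at most $B\la^{n+1}e^{-\de j/4}$ to $P_{n+1}$. The other $i \ge m$ contribute at most $\rho P_n$.

It remains to bound the weight $Y$ of the words of length $n+1$ with fewer than $m$ repeats and at least $H$ letters of rate at least $\eta\la$. In such a word we double $m$ of these letters. This can be done in at least $(H/m)^m \ge (8/\eta)^m$ ways, and each way multiplies the weight by at least $(\eta\la)^m$. The new word has fewer than $2m$ repeats. The old word and the chosen positions are determined by the new word and a subset of its repeats. Therefore $(8\la)^m Y \le 4^m P_{n+1+m}$, which gives
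$$
Y \le 2^{-m}B\la^{n+1} \le B\la^{n+1}e^{-\de j/4}.
$$
Adding the contributions proves the claim. \qed

\section{Markov chain for infection patterns} \label{Sec:Markov}

From now on $k := |V|$, $b := |V| + |E| \le k^2$ and $q := \min\{p,1-p\}$. Every bond configuration of a layer has probability at least $q^b$. Let $x_*$ be the pattern in which all vertices are infected. We write $y \to x$ if $x$ can be reached from $y$.

\subsection{Layers as letters}

A bond configuration of a layer is a pair $(S,F)$, where $S \subset V$ marks the open vertical bonds and $F \subset E$ the open horizontal bonds. Its \emph{letter} is $a = (S,Q)$, where $Q$ is the partition of $V$ into the components of $(V,F)$. Let $\mu(a)$ be the probability of the letter $a$. The number $L$ of letters satisfies
\begin{equation} \label{equ:L}
2^k \le L \le \min\{2^b,(2k)^k\}.
\end{equation}
A layer with letter $a$ turns the pattern $y$ into the pattern $ya$ generated by $Q$ and the restriction of $y$ to $S \cup \{*\}$. The restriction of $ya$ to $S \cup \{*\}$ contains every connection of the restriction of $y$, and it contains only connections of $ya$. Hence
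\begin{equation} \label{equ:idem}
yaa = ya.
\end{equation}
So for fixed $y$ and $x$ the words $ya_1 \dots a_n$ that produce $x$ form a word system, with weights $\prod_i \mu(a_i)$ and rates $\mu(a)$. In this system $P_n = \pi^n(y,x)$. The letter with $S = V$ and no open horizontal bond fixes every pattern, so $\pi(y,y) > 0$.

\subsection{Communicating classes}

The chain can have $k^{ck}$ states and need not be irreducible on $M^*$. Its structure is nevertheless controlled by a polynomial in $k$. We use the following theorem of Kornhauser, Miller and Spirakis \cite{KMS}. Place labeled pebbles on distinct vertices of a graph with $k$ vertices, and let a \emph{slide} move one pebble to an unoccupied neighbor. If one arrangement can be turned into another by slides, then $Ck^3$ slides suffice.

\begin{Lem} \label{Lem:pebbles}
There is an integer $D \le Ck^4$ such that $\pi^D(y,x) \ge q^{bD}$ whenever $y \to x$. Every trajectory of the chain visits at most $k$ communicating classes within $M^*$.
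\end{Lem}

\Pf An arrangement is a set $S \subset V$ of pebbles together with a partition of $S \cup \{*\}$. It represents the pattern in which the vertices outside $S$ are added as singletons. Besides slides we allow the following moves.
\begin{itemize}
\item Up moves put a new pebble on an unoccupied vertex. It either forms a class of its own (creation) or joins the class of a neighboring pebble (split).
\item Down moves remove a pebble, either directly (deletion) or after uniting its class with that of a neighboring pebble (merger).
\end{itemize}
On the represented patterns, each move is effected by at most two layers of the form $(V,\{uv\})$ or $(V \stm \{u\},\emptyset)$. Conversely, starting with $S = V$, a layer $(S',F)$ is effected by a deletion and a creation for each $u \notin S'$, followed by a merger and a split for each bond of $F$. So reachability of patterns and of arrangements are equivalent. Slides and up moves can be undone.

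We claim that any sequence of moves can be replaced by one with the same ends in which all down moves precede all up moves. Consider an up move, followed by slides, followed by a down move, and follow the pebbles individually. Let $U$ be the set of the one or two pebbles involved in the up move, and let $U'$ be the corresponding set for the down move. At the cost of an extra slide we may regard any pebble of $U$ as the new one and any pebble of $U'$ as the removed one. Note also that a sequence of slides remains legal if some pebbles are left out.

If $U \subset U'$ or $U' \subset U$, let the new pebble be the removed one. The two moves together have no effect on the partition of the other pebbles, so we may omit both moves and this pebble. Otherwise choose the new pebble $s \in U \stm U'$ and the removed pebble $s' \in U' \stm U$. Perform the slides without $s$, then the down move, then the reversed slides without $s$ and $s'$, then the up move, and finally the slides without $s'$. This gives the same arrangement as before. In both cases the number of pairs of an up move and a later down move decreases, which proves the claim.

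A sequence of the claimed form has at most $2k$ moves other than slides. By \cite{KMS} each stretch of slides can be shortened to $Ck^3$ moves. Since $\pi(y,y) > 0$, we can pad the resulting sequence of layers to a common length $D \le Ck^4$. This proves the first assertion.

For $y \in M^*$ let $R(y) \in \{1,\dots,k\}$ be the least number of pebbles in an arrangement representing a pattern in the communicating class of $y$. Let $y \to x \in M^*$, and go from such a minimal arrangement to $x$ with all down moves first. If there is no down move, the sequence can be undone and $x \to y$. Otherwise the arrangement after the last down move has fewer than $R(y)$ pebbles and communicates with $x$, so $R(x) < R(y)$. This proves the second assertion. \qed

\begin{Lem} \label{Lem:growth}
Let $y,x \in M^*$ with $y \to x$, and let $P_n := \pi^n(y,x)$. Let $\la$ be the largest spectral radius of the restriction of $\pi$ to a communicating class $\cC$ with $y \to \cC \to x$. There is a $K \le q^{-Ck^7}$ such that
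$$
P_n \le K(n+1)^k\la^n \quad (n \ge 0) \qquad \text{and} \qquad P_n \ge \la^n/K \quad (n \ge 2D).
$$
Moreover $\la \le 1-(1-p)^k$, and $\mu(a) \le \la$ for every letter $a$ of a word leading from $y$ to $x$.
\end{Lem}

\Pf The last two claims hold because the rows of $\pi$ restricted to $M^*$ have sums at most $1-(1-p)^k$, and because \eqref{equ:idem} gives $\pi(za,za) \ge \mu(a)$. We also have $\la \ge \pi(y,y) \ge q^b$.

If $z,z'$ belong to the same class between $y$ and $x$, then
$$
\pi^i(z,z')\,q^{bD} \le \pi^{i+D}(z,z) \le \la^i.
$$
A trajectory from $y$ to $x$ visits at most $k$ classes. We sum over their number, the states of entry and exit, and the times spent in them, and we bound each transition between classes by $1 \le \la q^{-b}$. This gives
$$
P_n \le k|M|^{2k}(n+1)^k q^{-kb(D+1)}\la^n.
$$
In a class with spectral radius $\la$ there are $z,z'$ with $\pi^{n-2D}(z,z') \ge \la^{n-2D}/|M|$. Hence $P_n \ge q^{2bD}\la^n/|M|$. It remains to note that $|M| \le (k+1)^{k+1} \le q^{-Ck^2}$. \qed

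\section{Onset of monotonicity for general graphs} \label{Sec:general}

In the first four subsections we fix $y,x \in M^*$ with $y \to x$, and $P_n$, $\la$, $K$ are as in Lemma \ref{Lem:growth}. We set
$$
\al := p^{2k}, \qquad \de := 4^{-k}/2, \qquad n_1 := 4bD+1, \qquad q_0 := 2^{-b(2n_1+1)}.
$$

\subsection{Large values of $p$}

The following deletion argument is taken from \cite[Section 5.3]{KR1}.

\begin{Lem} \label{Lem:full}
For all $n \ge 0$ we have $P_{n+1} \le (1-(1-p)^k)P_n + (1-\al)^n$.
\end{Lem}

\Pf The letter $a_* := (V,\{V\})$ has probability at least $\al$ and turns every pattern of $M^*$ into $x_*$. The words of length $n+1$ without $a_*$ in positions $2,\dots,n+1$ have weight at most $(1-\al)^n$. In any other word from $y$ to $x$ we delete the letter preceding the last $a_*$. The shorter word still leads from $y$ to $x$, the deleted letter has $S \ne \emptyset$, and the two together determine the original word. \qed

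\begin{Prop} \label{Prop:large}
If $p \ge \frac 1 2$ and $\la^2 \ge 1-\al$, then $P_{n+1} \le P_n$ for all $n \ge L^C$.
\end{Prop}

\Pf For $n \ge 2D$ we have $(1-\al)^n \le (1-\al)^{n/2}KP_n$. So by Lemma \ref{Lem:full} it suffices that $(1-\al)^{n/2}K \le q^k$. If $q \le (2k)^{-2}$, then $1-\al \le 2kq \le q^{1/2}$. Otherwise $1-\al \le \exp(-4^{-k})$ and $\log(1/q) \le 2\log(2k)$. In both cases $1-\al \le q^{c8^{-k}}$. Thus $n \ge Ck^7 8^k$ is enough, and we conclude by \eqref{equ:L}. \qed

\subsection{Intermediate values of $p$}

\begin{Prop} \label{Prop:intermediate}
If $q \ge q_0$ and $\la \le 1-\de$, then $P_{n+1} \le P_n$ for all $n \ge L^C$.
\end{Prop}

\Pf Here $\log K \le Ck^{15}$. We apply Proposition \ref{Prop:words} with $\eta := (2L)^{-2}$, $H := n/2$ and $B := K(2n+2)^k$. In a word counted by $Z$, all letters have probability at most $\la$, and more than half of them have probability below $\eta\la$. Hence
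$$
Z \le L^{n+1}\eta^{(n+1)/2}\la^{n+1} = (\la/2)^{n+1}.
$$
For $n \ge 2D$ we have $\la^n \le KP_n$, and so
$$
\frac{P_{n+1}}{P_n} \le 1 - \frac \de 2 + 2K^2(2n+2)^k e^{-\de^2\eta n/640} + K2^{-n}.
$$
The quantities $k$, $1/\de$, $1/\eta$ and $\log K$ are bounded by powers of $L$. Therefore the right-hand side is at most $1$ for all $n \ge L^C$. \qed

\subsection{Extreme values of $p$}

Here we follow \cite[Sections 5.2 and 5.3]{KR1}, with Lemma \ref{Lem:pebbles} providing the quantitative input.

\begin{Prop} \label{Prop:extreme}
Let $q < q_0$. If $p > \frac 1 2$, suppose in addition that $x_* \not\to x$. Then $P_{n+1} \le P_n$ for all $n \ge n_1$.
\end{Prop}

\Pf Call a bond exceptional if it is in its less likely state. Let $s$ be the least number of exceptional bonds in a layer of any bond configuration leading from $y$ to $x$, and call a layer with $s$ exceptional bonds minimal. We have $s \ge 1$, since a closed layer removes the infection and an open layer produces $x_*$.

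Two consecutive minimal layers of such a configuration coincide. Indeed, let $p < \frac 1 2$. Inserting $(S,\emptyset)$ before $(S,F)$ has no effect, so minimal layers have $F = \emptyset$. Also $(S,\emptyset)(S',\emptyset)$ acts like $(S,\emptyset)(S \cap S',\emptyset)$, so minimality forces $S = S'$. Now let $p > \frac 1 2$. Inserting $(V,F)$ after $(S,F)$ has no effect, so minimal layers have $S = V$. Also $(V,F)(V,F')$ acts like $(V,F)(V,F \cup F')$, which forces $F = F'$.

Let $v_n$ be the least total number of exceptional bonds in a configuration of $n$ layers leading from $y$ to $x$. Use $D$ layers to reach a pattern at which a minimal layer can be applied, repeat this layer, and use $D$ layers to reach $x$. This shows $v_n \le sn + 2bD$ for $n > 2D$. So an optimal configuration of $n_1+1 = 4bD+2$ layers has at most $2bD$ layers that are not minimal, and it contains two consecutive minimal ones. Deleting one of them gives $v_{n_1} \le v_{n_1+1}-1$. Consequently
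$$
P_{n_1+1} \le 2^{b(n_1+1)}q^{v_{n_1}+1} \le 2^{-bn_1}q^{v_{n_1}} \le P_{n_1}.
$$
The same conclusion applies to every $x'$ with $y \to x' \to x$, because $x_* \not\to x$ implies $x_* \not\to x'$. The claim for $n \ge n_1$ now follows from $P_n = \sum_{x'} \pi^{n_1}(y,x')\pi^{n-n_1}(x',x)$ and the analogous identity for $P_{n+1}$. \qed

\subsection{Proof of Theorem \ref{Thm:general}(a)}

The three propositions cover all cases. If Proposition \ref{Prop:large} does not apply, then either $p < \frac 1 2$ and $\la \le 1-2^{-k}$, or $p \ge \frac 1 2$ and $\la \le \sqrt{1-4^{-k}}$. Thus $\la \le 1-\de$, and for $q \ge q_0$ we use Proposition \ref{Prop:intermediate}. For $q < q_0$ we use Proposition \ref{Prop:extreme}. Its additional assumption holds: if $p > 1-q_0$ and $x_* \to x$, then $\la \ge \pi(x_*,x_*) \ge \al \ge \frac 3 4$, so Proposition \ref{Prop:large} would apply.

Hence $\pi^{n+1}(y,x) \le \pi^n(y,x)$ for all $n \ge L^C$, $p \in (0,1)$ and $y,x \in M^*$. Averaging over $y = \cX_0$ gives $N(G) \le L^C$. The theorem follows from \eqref{equ:L} and $k \le |E|+1$. \qed

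\subsection{Proof of Theorem \ref{Thm:general}(b)}

Let $p := 0.1$ and let $m$ be large. Take a path of length $\ell \le m$ from $o$ to a vertex $w$. Attach $m$ leaves to $o$ and $m' \ge 1000m$ leaves to $w$. The column of a vertex $u$ is $\{u\} \times \Z$. The idea is that the columns of $o$ and $w$ stay internally connected for exponentially many layers, so that the infection of $w$ is still becoming more likely at an exponential height.

Let $\theta_\ell$ be the probability that $(o,0)$ is joined to the column of $w$ within $E_{..0}$. We may stop a path at its first visit to this column, so $\theta_\ell$ does not depend on $m'$. Moreover $\theta_0 = 1$ and $\theta_{\ell+1} \ge p\theta_\ell$.

Call a layer a cut if all its vertical bonds, except possibly those at the leaves of $w$, are closed. This has probability at least $0.9^{2m+1}$. Let $T := \lceil 10 \cdot 0.9^{-2m-1} \rceil \le 13 \cdot 1.24^m$. Then $T$ given layers contain no cut with probability at most $e^{-10}$. Counting self-avoiding paths from their last visit to the column of $o$, we get
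$$
\theta_m \le e^{-10} + T\sum_{i \ge m}(3p)^i \le \tfrac 1 2.
$$
We now fix $\ell$ minimal with $\theta_\ell \le \frac 1 2$. Then $\theta := \theta_\ell \in [\frac 1 {20},\frac 1 2]$.

Let $f(n)$ be the probability that $w$ is infected in $\cX_n$. This is a sum of probabilities of patterns in $M^*$, so $f$ is nonincreasing from $N(G)$ on. Each leaf of $o$ provides a path of three bonds in $E_{..h}$ from $(o,h-1)$ to $(o,h)$. All these paths fail with probability $0.999^m$. If $(o,0)$ is joined to both $(o,n)$ and $(w,n)$ in $E_{..n}$, then $(o,n)$ is joined to the column of $w$ in $E_{..n}$. By translation invariance
$$
f(n) \le \theta + n \cdot 0.999^m \le \theta + \tfrac 1 {1000} \qquad \text{for } n \le n_0 := \lfloor 0.999^{-m}/1000 \rfloor.
$$

On the other hand, by reflection $(o,0)$ is joined to the column of $w$ within $E_{1..}$ with probability at least $p\theta$, independently of $E_{..0}$. So it is joined to this column with probability at least $\theta + p\theta(1-\theta) \ge \theta + \frac 1 {400}$. If there are cuts in $E_{-T+1..0}$ and in $E_{1..T}$, the connection stays between the levels $-T$ and $T$. The vertices $(w,h)$ with $|h| \le T$ are all joined in $E_{..T}$, except with probability at most $2T \cdot 0.999^{m'} \le 2Te^{-m}$. For large $m$ we obtain
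$$
f(T) \ge \theta + \tfrac 1 {400} - 2e^{-10} - 2Te^{-m} > \theta + \tfrac 1 {1000}.
$$
Thus $T > n_0$ and $f(T) > f(n_0)$, which forces $N(G) > n_0$. By varying $m'$ we can give the tree any number of edges that is at least $1002m$. This proves the claim. \qed

\section{Onset of monotonicity for cycles} \label{Sec:cycles}

Let $G = C_k$ with $V = \Z/k\Z$, $k \ge 3$ and $o = 0$. By planarity $\cX_n$ is a noncrossing partition on $V$. Let $M_0$ be the set of noncrossing patterns in $M^*$. In this section we fix $x \in M_0$ and write $P_n := \P_p(\cX_n = x)$.

\subsection{Survival probabilities}

Let $s_n$ and $t_n$ be the probabilities that $V_n$ is joined within $E_{1..n}$ to $V_0$ and to $(0,0)$, respectively. By rotation invariance, for every $y \in M^*$
\begin{equation} \label{equ:st}
t_n \le \P_p(\cX_n^y \in M^*) \le s_n \le kt_n.
\end{equation}
The Markov property shows that $s_n$ is submultiplicative and $t_n$ is supermultiplicative. So they have a common exponential rate, which in this section we denote by $\la$, and
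\begin{equation} \label{equ:rate}
\la^n/k \le t_n \le \la^n \le s_n \le k\la^n, \qquad \la \ge t_1 = p.
\end{equation}

\begin{Lem} \label{Lem:comb}
The set $M_0$ is a communicating class. We have $P_n \le k\la^n$ for $n \ge 0$ and $P_n \ge q^{3k^2}\la^n$ for $n \ge k+1$.
\end{Lem}

\Pf A similar construction appears in \cite[Proposition 1]{KR2}. We show that $x_*$ leads to $x$ in $k$ layers. Relabel the cycle as $0,\dots,k-1$ so that $0$ is infected in $x$. Represent each class $J \subset V$ of $x$ by a comb. Its bar joins $\min J$ to $\max J$ at level $k - (\max J - \min J)$, and its teeth run from the bar up to the vertices of $J$ at level $k$. These combs are disjoint because $x$ is noncrossing. Open the combs and the column of $0$, and close all other bonds.

Any pattern of $M^*$ leads to $x_*$ in one layer, so $M_0$ is a communicating class. Furthermore $P_n \ge t_{n-k-1}\,q^{2k(k+1)}$. Both bounds now follow from \eqref{equ:st} and \eqref{equ:rate}. \qed

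By the Russo-Seymour-Welsh theorem, duality and the Harris inequality (see \cite[Chapter 11]{G}) there is an absolute constant $c_0 \in (0,1)$ with the following two properties.
\begin{itemize}
\item For $p \ge \frac 1 2$, with probability at least $c_0$ the levels $1,\dots,k$ contain an open circuit around the cylinder and $V_0$ is joined to $V_k$ within $E_{1..k}$.
\item For $p \le \frac 1 2$ we have $s_k \le 1-c_0$.
\end{itemize}

\subsection{Large values of $p$}

As in \cite{KR2} we use a theorem of Champagnat and Villemonais \cite[Theorem 1.1]{CV}, whose discrete-time form is \cite[Theorem 1(a)]{KR2}. Suppose that $\nu$ is a distribution on $M_0$ and that for all $y,z \in M_0$ and $n \ge 0$
$$
\P_p(\cX_k^y = z \,|\, \cX_k^y \in M_0) \ge c_1\nu(z), \qquad
\sum_{y'} \nu(y')\P_p(\cX_n^{y'} \in M_0) \ge c_2\P_p(\cX_n^y \in M_0).
$$
Then, for any initial distribution on $M_0$, the law at time $n$ conditioned on being in $M_0$ has $\ell^1$-distance at most $2(1-c_1c_2)^{\lfloor n/k \rfloor}$ from a fixed distribution. We obtain $\nu$ by conditioning on an extremal circuit, a device familiar from \cite{K}.

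\begin{Prop} \label{Prop:cyclelarge}
If $p \ge \frac 1 2$, then $P_{n+1} \le P_n$ for all $n \ge Ck^4\log k$.
\end{Prop}

\Pf First let $q \le (4k)^{-2}$. Then $1-p^{2k} \le 2kq \le \la q^{1/2}$. For $n \ge 8k^2$, Lemma \ref{Lem:comb} gives $(1-p^{2k})^n \le q^kP_n$. The claim follows from Lemma \ref{Lem:full}, averaged over $\cX_0$.

Now let $q \ge (4k)^{-2}$. Let $O$ be the event that the levels $1,\dots,k$ contain an open circuit around the cylinder, and let $\Gamma$ be the highest such circuit. On $O$ let $Y$ be the pattern in $V_k$ formed by the bonds of $E_{1..k}$ on or above $\Gamma$, where the vertices joined to $\Gamma$ are declared infected.

The event $\{\Gamma = \ga, Y = z\}$ depends only on bonds on or above $\ga$. The event that the infection of $y$ reaches $\ga$ depends only on bonds below $\ga$, and it contains $\{\cX_k^y \in M_0\}$. If both events occur, then $\cX_k^y = z$. Summing over $\ga$, we get
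$$
\P_p(\cX_k^y = z) \ge \P_p(\cX_k^y \in M_0)\,\P_p(O, Y = z).
$$
Since $\P_p(O, Y \in M_0) \ge c_0$, the first condition holds with $c_1 = c_0$ and with $\nu$ the law of $Y$ given $O \cap \{Y \in M_0\}$. By \eqref{equ:st} the second condition holds with $c_2 = 1/k$.

Let $\beta_n := \P_p(\cX_n = x \,|\, \cX_n \in M_0)$. Lemma \ref{Lem:comb} gives $\beta_n \ge q^{3k^2}/k$ for $n \ge k+1$. So for $n \ge Ck^4\log k$
$$
\beta_{n+1} - \beta_n \le 4(1-c_0/k)^{\lfloor n/k \rfloor} \le q^k\beta_n.
$$
In each step the infection disappears with probability at least $q^k$. Hence $P_{n+1} \le (1+q^k)(1-q^k)P_n \le P_n$. \qed

\subsection{Intermediate values of $p$}

For $p \le \frac 1 2$ we use a word system in which repeats are much more frequent than in Section \ref{Sec:general}. Let $\cK_n$ be the union of the open clusters in $E_{..n}$ that meet $V_n$. This graph is almost surely finite, and it determines $\cX_n$. A possible value $J$ has probability $p^{|E(J)|}(1-p)^{|\partial J|}$, where $\partial J$ is the set of bonds of $E_{..n}$ that touch $J$ without belonging to it.

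We encode the values of $\cK_n$ that give $\cX_n = x$ as words, weighted by their probabilities. The letter $a_0$ is the part of $\cK_n$ at levels at most $0$. For $h \ge 1$ the letter $a_h$ lists its vertices in $V_h$ and its bonds in $E_h$.

A level $h \ge 1$ is a \emph{neck} if it contains exactly one vertex of $\cK_n$. Necks are analogous to the break points of Ornstein-Zernike theory \cite{CCC}. Since the infection survives, both vertical bonds at a neck vertex are open. In particular, consecutive necks have the same letter. Doubling a neck does not change the pattern at the top, and it adds one open and two closed bonds. So we obtain a word system in which necks have rate $p(1-p)^2$ and all other letters have rate $0$.

\begin{Lem} \label{Lem:necks}
Let $p \le \frac 1 2$ and $n \ge 2k$. Conditioned on $\cX_n \in M^*$, the number of necks of $\cK_n$ stochastically dominates a binomial variable with $\lfloor n/2k \rfloor$ trials and success probability $cp^2k^{-5}$.
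\end{Lem}

\Pf Since $s_0 - s_k \ge c_0$, there is an $r \in \{0,\dots,k-1\}$ with $s_r - s_{r+1} \ge c_0/k$. Let $\ell := 2r+2$ and consider the block $E_{1..\ell}$.

Let $\cL_u$ be the event that $(u,r)$ is joined to $V_0$ within $E_{1..r}$, and that the upward bond is closed at every other vertex of $V_r$ with this property. If $V_0$ is joined to $V_r$ but not to $V_{r+1}$, then some $\cL_u$ occurs. By rotation invariance $\P_p(\cL_u) \ge c_0/k^2$. Let $\cU_u$ be the mirror image of $\cL_u$ in the level $r+1$.

Let $\cN_u$ be the event that $\cL_u$ and $\cU_u$ occur, that the two vertical bonds at $(u,r+1)$ are open, and that the two horizontal bonds there are closed. These requirements concern disjoint sets of bonds. On $\cN_u$ the block is crossed, and $(u,r+1)$ is the only vertex of its level that is joined to $V_0 \cup V_\ell$ within the block. The events $\cN_u$ are therefore disjoint, and their union $\cN$ has probability at least $c_0^2p^2/(4k^3)$. By rotation invariance, for every $v$
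$$
\P_p\big(\cN, \ (v,0) \text{ is joined to } V_\ell \text{ within } E_{1..\ell}\big) \ge \frac{c_0^2p^2}{4k^4}.
$$

Now divide $E_{1..n}$ into blocks of $\ell \le 2k$ layers. Fix a block, let $i$ be the number of layers of $E_{1..n}$ above it, and condition on bonds below it that leave some vertex infected. Then survival up to level $n$ has probability at most $s_i \le kt_i$. Survival together with the translate of $\cN$ to this block has probability at least $t_ic_0^2p^2/(4k^4)$. So, given the bonds below the block and $\cX_n \in M^*$, the translate of $\cN$ has probability at least $c_0^2p^2/(4k^5)$. When it occurs, the middle level of the block is a neck, since every vertex of $\cK_n$ is joined to $V_n$. \qed

\begin{Prop} \label{Prop:cycleintermediate}
Let $p_0 := 2^{-30}$. If $p_0 \le p \le \frac 1 2$, then $P_{n+1} \le P_n$ for all $n \ge Ck^{10}$.
\end{Prop}

\Pf We have $\la \le s_k^{1/k} \le 1-\de$ with $\de := c_0/k$. Apply Proposition \ref{Prop:words} with this $\de$ and with $B := k$, $\eta := p_0/4$ and $H := cnk^{-6}$. For small enough $c$, Lemma \ref{Lem:necks} and the Chernoff bound give $Z \le k\la^{n+1}e^{-H/4}$. Together with Lemma \ref{Lem:comb} this yields
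$$
\frac{P_{n+1}}{P_n} \le 1 - \frac{c_0}{2k} + 3k\,p_0^{-3k^2}\exp(-cnk^{-8}).
$$
The right-hand side is at most $1$ for $n \ge Ck^{10}$. \qed

\subsection{Small values of $p$}

\begin{Prop} \label{Prop:cyclesmall}
If $p \le p_0$, then $P_{n+1} \le P_n$ for all $n \ge 32k^2$.
\end{Prop}

\Pf We use the same word system. A word of length $n+1$ with a marked repeat comes from a word of length $n$ with a marked neck. So the words of length $n+1$ with at least $n/2$ repeats have weight at most $\frac 2 n \cdot npP_n \le P_n/2$.

In any other word of length $n+1$, more than $n/4$ of the levels $1,\dots,n+1$ are not necks. As each of the levels $0,\dots,n$ contains a vertex of $\cK_{n+1}$, this graph then has at least $5n/4$ vertices outside $V_{n+1}$. Explore $\cK_{n+1}$ from $V_{n+1}$ by testing bonds that lead to new vertices. At most $k+3i$ bonds are tested until $i$ new vertices are found, so finding $i$ of them has probability at most $2^{k+3i}p^i$. Hence the remaining words have weight at most
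$$
2^k(8p)^{5n/4} \le 2^kp^{9n/8} \le \tfrac 1 2 p^{3k^2+n} \le P_n/2,
$$
where the last step uses Lemma \ref{Lem:comb} and $\la \ge p$. \qed

\subsection{Proof of Theorem \ref{Thm:cycle}}

The upper bound follows from Propositions \ref{Prop:cyclelarge}, \ref{Prop:cycleintermediate} and \ref{Prop:cyclesmall}.

For the lower bound let $r := \lfloor k/2 \rfloor \ge 2$. Let $x$ have the classes $\{*,r\}$ and $\{i,-i\}$ for $1 \le i < r$, and singletons otherwise. Suppose that $\cX_n = x$. An open path from $(r,n)$ to $(0,0)$, together with the column of $0$ from level $0$ to level $n$, separates $(i,n)$ from $(-i,n)$ in the half cylinder. So each of the $r-1$ uninfected clusters containing such a pair meets $\{0\} \times \{1,\dots,n\}$, and $n \ge r-1$. Thus $P_{r-2} = 0$, whereas $P_n > 0$ for large $n$ by Lemma \ref{Lem:comb}. It follows that $N(C_k) \ge r-1$. \qed

\section{Connection probabilities for small $p$} \label{Sec:small}

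To prove Theorem \ref{Thm:small} we show that the inverse of the matrix of connection probabilities is close to that of a random walk Green function. The error is controlled by pairs of paths. We then restrict to functions that are odd under the exchange of the two beds.

For a matrix $X$ let $|X|$ be the matrix of absolute values, and let $\|X\|$ be the largest row sum of $|X|$. Inequalities between matrices are entrywise.

\subsection{An expansion for the connection probabilities}

The next lemma is an elementary small-$p$ version of the lace expansion of \cite{BS,HS}. We give a direct proof of the bound that we need.

\begin{Lem} \label{Lem:lace}
Consider a finite graph with adjacency matrix $A$ and degrees at most $\De$, and let $p \le c/\De$. Let $\tau(x,z) := \P_p(x \lra z)$ and $g := (I - \frac p 4 A)^{-1}$. There are matrices $\Pi$ and $s \ge 0$, invariant under all automorphisms of the graph, such that
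$$
\big((I+\Pi)^{-1} - pA\big)\tau = I, \qquad |\Pi(x,z)| \le g(x,z)s(x,z), \qquad \|s\| \le Cp\De.
$$
\end{Lem}

\Pf By inclusion-exclusion, $\tau(x,z) = \sum_F m(F;x,z)p^{|F|}$, where $F$ ranges over sets of bonds and
$$
m(F;x,z) := \sum_{F' \subset F}(-1)^{|F \stm F'|}\,1\{x \text{ and } z \text{ are joined in } F'\}.
$$
We have $|m(F;x,z)| \le 2^{|F|}$, and $m(F;x,z) = 0$ unless $F$ together with the vertices $x,z$ forms a connected graph. If this graph consists of vertex-disjoint parts $F' \ni x$ and $F'' \ni z$ joined by a single bond $z'x''$, then the indicator factorizes, and so
\begin{equation} \label{equ:factor}
m(F;x,z) = m(F';x,z')\,m(F'';x'',z).
\end{equation}
We define
$$
I + \Pi := \sum_{j \ge 0}(-1)^j\tau(pA\tau)^j.
$$
Expanding $\tau$ writes the entry $(x,z)$ as a sum over \emph{chains}. A chain consists of connected pieces $(F_i;x_i,z_i)$, $0 \le i \le j$, with $x_0 = x$ and $z_j = z$, and of bonds $z_{i-1}x_i$, which we call links. Its weight is $(-p)^j\prod_i m(F_i;x_i,z_i)p^{|F_i|}$. Let $U$ be the multigraph formed by all pieces and links, with a separate copy of a bond for each occurrence. If $U$ has $n$ edges, the weight is at most $(2p)^n$ in absolute value.

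We first count chains. Traverse each piece by depth-first search from $x_i$, so that each of its bonds is used once forward and once backward. Record forward steps, backward steps, the first visit to $z_i$, and links by four symbols. This gives a string of length $2n+1$. The string and the targets of the $n$ forward steps and links determine the chain.

Let $\ga,\ga'$ be given self-avoiding paths from $x$, possibly of length $0$. Suppose that $U$ contains edge-disjoint copies of them. There are at most $2^n$ ways to specify the steps that use these copies, and each such step has at most $4$ possible targets. Every other step has at most $\De$ possible targets. So there are at most $4 \cdot 128^n\De^{n-|\ga|-|\ga'|}$ such chains. With $\ka := 256$ and $\ka p\De \le \frac 1 2$, their total absolute weight, summed over $n$, is at most
\begin{equation} \label{equ:count}
8(\ka p)^{|\ga|+|\ga'|}.
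\end{equation}
Taking paths of length $0$ shows that the expansion converges absolutely, that $\|\Pi\| \le 8\ka p\De$, and that the chain without edges contributes $I$. The definition gives $\tau = (I+\Pi) + (I+\Pi)pA\tau$, which is the first claim.

Next, the chains for which $U$ has a bridge separating $x$ from $z$ cancel in pairs. Let $e$ be the one of these bridges closest to $x$. If $e$ is a link, the two adjacent pieces are vertex-disjoint, and we combine them with $e$ into a single piece. If $e$ belongs to a piece, then it separates $x_i$ from $z_i$ in this piece. In that case we split the piece and make $e$ a link. This is an involution that preserves $U$, and by \eqref{equ:factor} it reverses the sign of the weight.

For $x \ne z$, Menger's theorem shows that each remaining $U$ contains edge-disjoint self-avoiding paths $\ga,\ga'$ from $x$ to $z$, say with $|\ga| \le |\ga'|$. For such paths
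$$
(\ka p)^{|\ga|+|\ga'|} \le (p/4)^{|\ga|}(4\ka^2p)^{|\ga'|}.
$$
Now sum \eqref{equ:count} over $\ga$ and $\ga'$. This gives the bound on $\Pi(x,z)$ with
$$
s(x,z) := 8\sum_{\ga': x \to z}(4\ka^2p)^{|\ga'|} \quad (x \ne z), \qquad s(x,x) := 8\ka p\De.
$$
There are at most $\De^i$ paths of length $i$ from $x$, so $\|s\| \le Cp\De$. \qed

\subsection{Proof of Theorem \ref{Thm:small}}

For (a) we apply Lemma \ref{Lem:lace} to $G_T$, whose degrees are at most $2\De$. If a matrix $X$ is invariant under the exchange of the two beds, let
$$
X^\pm(u,v) := X((u,0),(v,0)) \pm X((u,0),(v,1)) \qquad (u,v \in V).
$$
Both maps $X \mapsto X^\pm$ preserve sums, products and inverses. We have $A^\pm = A_G \pm 1_T$, where $A_G$ is the adjacency matrix of $G$ and $1_T$ is the diagonal matrix indicating $T$. Hence
\begin{equation} \label{equ:odd}
(I - pA_G + S)\,\tau^- = I, \qquad \text{where } S := (I+\Pi^-)^{-1} - I + p1_T.
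\end{equation}

Let $R := (I - \frac p 2 A_G)^{-1} \ge 0$. Decomposing walks at their first visit to $w$ gives
$$
R(u,w)R(w,v) \le R(w,w)R(u,v) \le 2R(u,v).
$$
Comparing power series and using $1_T \le I$, we also get
$$
g^+ \le \big((1-\tfrac p 4)I - \tfrac p 4 A_G\big)^{-1} \le 2R.
$$
Therefore
$$
(|\Pi^-|R)(u,v) \le \sum_w g^+(u,w)s^+(u,w)R(w,v) \le 4\|s\|R(u,v).
$$
If $c$ is small enough, this gives $|\Pi^-|R \le \frac 1 8 R$. Iterating this bound in the Neumann series for $S$, we obtain $|S|R \le (\frac 1 7 + p)R \le \frac 1 2 R$. So the matrix $B := \frac 1 2(R - SR)$ satisfies $0 \le B \le \frac 3 4 R$. In particular $\|B\| \le \frac 3 4(1-p\De/2)^{-1} < 1$.

Since $pA_GR = 2(R-I)$, we have $(I - pA_G + S)R = 2(I-B)$. Together with \eqref{equ:odd} this yields
$$
\tau^- = \tfrac 1 2 R\sum_{i \ge 0}B^i \ge \tfrac 1 2 R.
$$
As $R(o,v) \ge (p/2)^{d(o,v)}$, part (a) follows.

For (b) we use the truncation from \cite[Proposition 1]{KR1}. Let $G_i$ be finite connected subgraphs that increase to $G$ and contain a shortest path from $o$ to $v$. For $i \ge n$ the product $G_i \times \{n-i,\dots,n+1+i\}$ is a bunkbed graph. Its lower bed is $G_i \times \{n-i,\dots,n\}$, and $T$ is the level $n$. This bed has degrees at most $3\De$, and in it $(o,0)$ and $(v,n)$ have distance $d(o,v)+n$. We apply (a), with $c$ replaced by $c/3$, and let $i \to \infty$. Both connection probabilities converge to those of $G^\times$, which proves (b). \qed

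\end{document}
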